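\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crit}[thm]{Criterion}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\sst}{\mathrm{ss}}

\title{Motives of twisted quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

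\begin{document}

\begin{abstract}
A twisted quiver moduli space parametrizes the stable modules, of a coprime dimension vector, over a hereditary algebra with separable semisimple quotient. These smooth projective varieties include the generalized Severi--Brauer varieties, but in general they are not homogeneous. We prove that they satisfy the Rost nilpotence principle over any field. We determine their Chow motives modulo $p$ whenever the Galois group permutes the vertices of the quiver through a $p$-group: the motive is classified by explicit polynomials built from Schur indices. Over the real numbers, the same polynomials give the mod $2$ Betti numbers of the real points of all these spaces.
\end{abstract}

\maketitle

\section{Introduction}

Chow motives entered the theory of algebraic groups in the nineties, through the work of Rost on quadrics. Their use rests on the \emph{Rost nilpotence principle}. A smooth projective variety satisfies this principle if every endomorphism of its motive which vanishes over some field extension is nilpotent. Chernousov, Gille and Merkurjev \cite{CGM} proved it for all projective homogeneous varieties, and a detailed theory followed. The motives of these varieties modulo a prime $p$ have the Krull--Schmidt property \cite{CM}. For groups which become inner over a Galois $p$-extension, their indecomposable summands are the upper motives of Karpenko \cite{Kup,Kout}. They are then classified by isotropy data: the higher Tits $p$-indices of De Clercq \cite{DC} and, more generally, the Tate traces of De Clercq and Qu\'eguiner-Mathieu \cite{DQ}.

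Much less is known without a transitive group action. The nilpotence principle holds for geometrically rational surfaces \cite{Gille} and, in characteristic zero, for birationally ruled threefolds \cite{RS}. See \cite{Kum} for recent quantitative results, and \cite{Hyp} for motives of twisted hyperplane sections. In this article we prove the principle, and compute the motive, for twisted moduli spaces of quiver representations.

Recall that King \cite{King} attaches a smooth projective moduli space to an acyclic quiver, a stability condition and a coprime dimension vector. In the split case these spaces are well understood. King and Walter \cite{KW} decomposed their diagonal, which shows that their motives are sums of Tate motives. Reineke \cite{Rei} computed their Betti numbers by counting points over finite fields. Over a general field, Hoskins and Schaffhauser \cite{HS} described rational points of quiver moduli in terms of representations over division algebras. When division algebras sit at the vertices, the moduli space is itself twisted and its motive need not be Tate. Point counting does not see this twist, since finite fields have no Brauer group.

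\begin{defi}\label{def:main}
A \emph{twisted path algebra} over a field $F$ is a finite-dimensional tensor algebra $\Lambda=T_S(V)$, where $S$ is a separable $F$-algebra and $V$ is an $S$-bimodule on which $F$ acts centrally. A \emph{twisted quiver moduli space} is the moduli space of stable modules over such an algebra, for a Galois invariant stability condition and a Galois invariant coprime dimension vector.
\end{defi}

Over a perfect field, every finite-dimensional hereditary algebra is a twisted path algebra. We prove three results on these moduli spaces. To our knowledge, none of them was available for twisted forms in general.
\begin{itemize}
\item The integral motive of a twisted quiver moduli space $X$ is a direct summand of the motive of a projective homogeneous variety. Hence $X$ satisfies the Rost nilpotence principle (Theorem \ref{thm:summand}, Corollary \ref{cor:rost}).
\item If the Galois group acts on the vertices through a $p$-group, a closed formula gives the Tate summands of the motive of $X$ modulo $p$ over every field extension. These formulas determine the motive (Theorems \ref{thm:trace} and \ref{thm:class}).
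\item Over $\mathbb R$, the same formula is the mod $2$ Poincar\'e polynomial of $X(\mathbb R)$ (Theorem \ref{thm:real}).
\end{itemize}
The formula has the shape of Reineke's point count, with a division algebra of dimension $\delta$ in the role of a field with $t^{\delta}$ elements. The characteristic of $F$ is arbitrary and may equal $p$. The hypothesis on the Galois action holds for inner forms at every prime, and for all real forms at $p=2$. We do not determine the motive without it.

The twisted spaces and their universal modules are constructed in Sections 2 and 3. The nilpotence principle is proved in Section 4, by a twisted version of the formula for the diagonal due to Ellingsrud--Str\o mme \cite{ES} and King--Walter. Section 5 recalls how Tate traces classify motives. The traces are computed in Sections 6 to 8, using a quotient of the Chow groups of the kind introduced by Vishik \cite{Vis} (see also \cite{LSZ}). This quotient discards every Harder--Narasimhan stratum whose type does not exist over the base field. For the remaining strata we adapt the Euler class argument of Atiyah and Bott \cite{AB}. That argument was used for Chow groups of split quiver moduli in \cite{FR}, and for real and quaternionic vector bundles on curves in \cite{LS}. Section 9 treats Kronecker moduli and real forms.

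\section{Twisted path algebras, moduli spaces}

Throughout, $F$ is a field with separable closure $F_s$ and absolute Galois group $\Gamma$, and $p$ is a prime. We write $\Ch$ for Chow groups with coefficients in $\Fp$.

Let $\Lambda=T_S(V)$ be a twisted path algebra. A $\Lambda$-module is an $S$-module $M$ with an $S$-linear map $V\otimes_SM\to M$. Let $(W_i)_{i\in I}$ be the simple modules over $S\otimes F_s$, and write
$$V\otimes F_s\simeq\bigoplus_{i,j}(W_j\otimes W_i^*)^{\oplus a_{ij}}.$$
The quiver with vertex set $I$ and $a_{ij}$ arrows from $i$ to $j$ is acyclic. Its representations $(M_i)$ correspond to the modules $\bigoplus W_i\otimes M_i$ over $\Lambda\otimes F_s$. The \emph{dimension vector} of such a module is $(\dim M_i)\in\mathbb N^I$. If $M$ and $N$ have dimension vectors $e$ and $f$, we set
$$\langle e,f\rangle=\sum_ie_if_i-\sum_{i,j}a_{ij}e_if_j=\dim\Hom_S(M,N)-\dim\Hom_S(V\otimes_SM,N).$$

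The group $\Gamma$ acts on $I$, and its orbits correspond to the simple factors of $S$. We call $\Lambda$ \emph{inner} if this action is trivial, and \emph{$p$-inner} if it factors through a $p$-group.

Fix a $\Gamma$-invariant linear form $\theta:\mathbb Z^I\to\mathbb Z$. Put $|e|=\sum e_i$, and define the slope of $e\neq0$ by $\mu(e)=\theta(e)/|e|$. A module is \emph{semistable} if, over an algebraic closure, it has no nonzero submodule of larger slope. Fix also a nonzero $\Gamma$-invariant vector $d\in\mathbb N^I$ which is \emph{coprime}: this means that $\mu(e)\ne\mu(d)$ for all $e\le d$ other than $0$ and $d$. Semistable modules of dimension vector $d$ are then stable. A nonzero map between two of them is an isomorphism, and their endomorphisms are scalars. We assume that such modules exist over an algebraic closure.

A \emph{family} over a scheme is a vector bundle with an action of $\Lambda$ whose fibres are stable of dimension vector $d$. Over a field which splits $S$, families up to tensoring with line bundles are represented by a smooth, projective, geometrically connected variety of dimension $1-\langle d,d\rangle$. This is King's theorem \cite{King}; see \cite{BDF} for arbitrary base fields. Since $d$ and $\theta$ are invariant, this variety carries a Galois descent datum. It descends to an $F$-variety
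$$X=X(\Lambda,d,\theta),$$
which is the twisted quiver moduli space of Definition \ref{def:main}.

\section{Universal modules, Grassmannians}

A family on $X$ is \emph{universal} if it becomes so over $F_s$. By descent, $X$ then represents families up to line bundles over $F$. Such a family need not exist, but the obstruction is constant.

Let $B$ be a central simple $F$-algebra. Then $\Lambda\otimes B$ is a twisted path algebra with the same quiver and the same Galois action. Morita equivalence over $F_s$ identifies its moduli space with $X$, compatibly with descent.

\begin{lem}\label{lem:univ}
There is a central simple $F$-algebra $B$ such that $X$ carries a universal family of $\Lambda\otimes B$-modules.
\end{lem}

\begin{proof}
The sums $\sum_{i\in O}d_i$, taken over the $\Gamma$-orbits $O$, have no common divisor $g>1$. Otherwise some $e\le d$ would have these sums divided by $g$, and it would have the same slope as $d$. Hence there is an invariant vector $b\in\mathbb Z^I$ with $\sum b_id_i=1$.

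Let $L/F$ be a finite Galois extension splitting $S$, and let $\cU=\bigoplus W_i\otimes\cU_i$ be a universal family on $X_L$. Tensoring $\cU$ with a line bundle tensors $\bigotimes\det(\cU_i)^{b_i}$ with the same line bundle. So, up to isomorphism, exactly one universal family makes this product trivial. Choose that one. It is isomorphic to its Galois conjugates, and its endomorphism ring is $L$.

Let $\mathcal W$ be the direct image of $\cU$ on $X$, and let $B$ be its endomorphism ring as a bundle of $\Lambda$-modules. Since $\mathcal W_L\simeq\cU^{\oplus[L:F]}$, the algebra $B$ is central simple and $\mathcal W$ is a universal family of $\Lambda\otimes B$-modules.
\end{proof}

If $F$ is infinite and $S$ has a module of dimension vector $d$, we may take $B=F$. Indeed, stability is a nonempty open condition on an affine space, so there is a stable module $M$ over $F$. It defines a point $x\in X(F)$, and $\Hom_\Lambda(M,\mathcal W_x)$ is a $B$-module of dimension $\deg B$. Thus $B$ is split.

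\begin{conv}\label{conv}
We replace $\Lambda$ by $\Lambda\otimes B$, and assume from now on that $X$ carries a universal family $\cU$.
\end{conv}

For an invariant vector $e$, let $Y_{e,N}$ be the variety of quotient $S$-modules of $S^N$ with dimension vector $e$, and let $\cT$ be its tautological quotient. This variety is a product of Weil restrictions of generalized Severi--Brauer varieties. It is projective homogeneous under the derived group of $\Aut_S(S^N)$. If $\Lambda$ is $p$-inner, this group becomes of inner type over a Galois $p$-extension.

\begin{prop}\label{prop:frame}
For $N$ large, the pairs formed by a stable module $M$ of dimension vector $d$ and an $S$-linear surjection $S^N\to M$ are parametrized by a variety $\Omega_N$. It is a dense open subset of a vector bundle over $Y_{d,N}$. It is also an open subset of the projective bundle of lines in $\cU^{\oplus N}$, and the codimension of its complement there tends to infinity with $N$. In particular, $X$ and $Y_{d,N}$ are stably birational.
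\end{prop}

\begin{proof}
A pair amounts to a quotient $S$-module of $S^N$ together with a stable $\Lambda$-module structure on it. This describes an open subset of the bundle $\Hom_S(V\otimes_S\cT,\cT)$. By the universal property, a pair also amounts to a point $x$ of $X$ together with a surjection $S^N\to\cU_x$ up to a scalar. Non-surjective maps have codimension tending to infinity with $N$.
\end{proof}

\section{Motives, nilpotence}

We use the covariant category of Chow motives, in which
$$\Hom(M(Z),M(Z'))=\CH^{\dim Z'}(Z\times Z')$$
for $Z'$ connected. The Tate twists of a motive $M$ are written $M(i)$. For a polynomial $c=\sum c_it^i$ with nonnegative coefficients, we put $c\cdot M=\bigoplus M(i)^{\oplus c_i}$.

\begin{thm}\label{thm:summand}
For $N$ large, the integral Chow motive of $X$ is a direct summand of the motive of $Y_{d,N}$.
\end{thm}

\begin{proof}
After tensoring $\cU$ with an ample line bundle, we may assume that it is globally generated. For $N$ large there is then an $S$-linear surjection $S^N\otimes\mathcal O_X\to\cU$. It defines a morphism $f:X\to Y_{d,N}$ with $f^*\cT\simeq\cU$ as bundles of $S$-modules.

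Let $\cU'$ and $\cU''$ be the two pull-backs of $\cU$ to $X\times X$. Since $S$ is separable,
$$\cE_0=\Hom_S(\cU',\cU'')\quad\text{and}\quad\cE_1=\Hom_S(V\otimes_S\cU',\cU'')$$
are vector bundles. Their ranks $r_0,r_1$ satisfy $r_1-r_0+1=\dim X$. The commutator with the two module structures is a map $\varphi:\cE_0\to\cE_1$. At a geometric point $(x,y)$ its kernel is $\Hom_\Lambda(\cU_x,\cU_y)$, which has dimension $1$ if $x=y$ and $0$ otherwise.

Let $Z$ be the degeneracy scheme where $\varphi$ has rank at most $r_0-1$. It contains the diagonal $\Delta$. On $Z$ the map $\varphi$ has constant rank $r_0-1$, so its kernel is a line subbundle $\mathcal K$. The induced map $\mathcal K\otimes\cU'\to\cU''$ is nonzero on every fibre, hence is an isomorphism of families over $Z$. The two projections $Z\to X$ therefore agree, and $Z=\Delta$ as schemes. As $Z$ has the expected codimension, the Thom--Porteous formula \cite[Theorem 14.4]{Ful} gives
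$$[\Delta]=c_{\dim X}(\cE_1-\cE_0).$$

The bundles $\cE_0$ and $\cE_1$ involve only the $S$-module structures. Replacing $\cU'$ by $\cT$ in their definition gives bundles $\widetilde\cE_0$ and $\widetilde\cE_1$ on $Y_{d,N}\times X$. The class $\rho=c_{\dim X}(\widetilde\cE_1-\widetilde\cE_0)$ is a morphism $M(Y_{d,N})\to M(X)$, and
$$\rho\circ M(f)=(f\times\mathrm{id})^*\rho=[\Delta].\qedhere$$
\end{proof}

\begin{cor}\label{cor:rost}
Every twisted quiver moduli space satisfies the Rost nilpotence principle.
\end{cor}

\begin{proof}
The principle holds for projective homogeneous varieties \cite[Section 8]{CGM}, and it passes to direct summands.
\end{proof}

\section{Upper motives, Tate traces}

From now on, motives have coefficients in $\Fp$. Call a variety \emph{$p$-isotropic} if it has a zero-cycle of degree prime to $p$. Call an irreducible $F$-variety \emph{quasi-homogeneous} if it is a projective homogeneous variety over a finite separable extension of $F$. We use the following results.

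\begin{itemize}
\item The motive of a quasi-homogeneous variety $Z$ is a finite sum of motives with local endomorphism rings, so the Krull--Schmidt theorem applies \cite{CM,Kout}. Exactly one of these summands has nonzero $\Ch^0$. It is the \emph{upper motive} $U_Z$.
\item If a semisimple group becomes of inner type over a Galois $p$-extension, every indecomposable summand of the motive of one of its projective homogeneous varieties has the form $U_Z(i)$ with $Z$ quasi-homogeneous \cite[Theorem 1.1]{Kout}. If the group is of inner type, $Z$ can be taken homogeneous under the same group.
\end{itemize}

Say that a motive is \emph{of upper type} if it is a finite sum of motives $U_Z(i)$. By Theorem \ref{thm:summand}, the motive of $X$ is of upper type whenever $\Lambda$ is $p$-inner.

\begin{defi}[\cite{DQ}]
The \emph{Tate trace} of a motive $M$ of upper type is the polynomial $\tau(M)=\sum m_it^i$, where $m_i$ is the multiplicity of the Tate motive $\Fp(i)$ in $M$.
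\end{defi}

The same definition applies to $M_K$ for any extension $K/F$. The following statement is due to De Clercq and Qu\'eguiner-Mathieu \cite{DQ}, and it extends the criterion of \cite{DC} for flag varieties. We include a proof of the form needed here.

\begin{prop}\label{prop:trace}
Let $M$ and $M'$ be motives of upper type.
\begin{enumerate}
\item If $K/F$ is finite of degree prime to $p$, then $\tau(M_K)=\tau(M)$.
\item If $\tau(M_K)=\tau(M'_K)$ for every extension $K/F$, then $M\simeq M'$.
\end{enumerate}
\end{prop}

\begin{proof}
If $Z_K$ is $p$-isotropic, a zero-cycle of degree $1$ modulo $p$ splits off $\Fp$ from $(U_Z)_K$. If it is not, every intersection number on $Z_K$ is divisible by $p$, and $(U_Z)_K$ has no Tate summand. In particular, either $U_Z\simeq\Fp$, or $Z$ is not $p$-isotropic and stays so over extensions of degree prime to $p$. This proves (1).

Say that $Z$ dominates $Z'$ if $Z'_{F(Z)}$ is $p$-isotropic. Equivalently, some morphism $M(Z)\to M(Z')$ is nonzero on $\Ch^0$, so this relation is a preorder. If $Z$ and $Z'$ dominate each other, we get morphisms between $U_Z$ and $U_{Z'}$ whose two composites are nonzero on $\Ch^0$. These composites are invertible because the endomorphism rings are local. Hence $U_Z\simeq U_{Z'}$.

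To prove (2), cancel the common summands of $M$ and $M'$, and suppose that something remains. Among the varieties whose upper motives still occur, choose $Z$ minimal for domination, and put $K=F(Z)$. Let $c\cdot U_Z$ and $c'\cdot U_Z$ be the sums of the twists of $U_Z$ occurring in $M$ and $M'$. By minimality, all other summands have zero trace over $K$. Therefore $(c-c')\,\tau((U_Z)_K)=0$. The second factor is nonzero, so $c=c'$. Since $M$ and $M'$ have no common summand, $c=c'=0$. This contradicts the choice of $Z$.
\end{proof}

\section{Inert extensions}

In this section and the next, we assume that $S$ is split by a Galois extension of $p$-power degree. For each $\Gamma$-orbit $O\subset I$, write the corresponding factor of $S$ as $M_{m_O}(D_O)$, where $D_O$ is a division algebra of index $n_O$. Then
$$\delta_O=\dim_FD_O=|O|\,n_O^2$$
is a power of $p$. The dimension vectors of $S$-modules form the monoid
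$$\cD=\Big\{\sum_Or_O\,n_O\mathbf 1_O\ :\ r_O\in\mathbb N\Big\},$$
where $\mathbf 1_O$ is the characteristic vector of $O$. For $e=\sum r_On_O\mathbf 1_O$ we put
\begin{equation}\label{eq:g}
g_e(t)=\prod_O\prod_{j=1}^{r_O}\frac1{1-t^{j\delta_O}}.
\end{equation}

\begin{defi}
An extension $E/F$ is \emph{inert} if every $D_O\otimes_FE$ is a division algebra. An $F$-scheme is \emph{negligible} if none of its points has an inert residue field.
\end{defi}

If $E$ is inert, the dimension vectors of $S\otimes E$-modules still lie in $\cD$. A finite extension $E$ of degree prime to $p$ is inert, because the $F$-dimension of a left ideal of $D_O\otimes E$ is divisible by both $\delta_O$ and $[E:F]$.

Let $\Pi$ be the disjoint union of the schemes of nonzero proper left ideals of the algebras $D_O$. It is smooth and projective, and $\Pi(E)$ is empty exactly when $E$ is inert. For a variety $Z$ with an action of a linear algebraic group $G$, we set
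$$A_G(Z)=\coker\big(\Ch_G(Z\times\Pi)\longrightarrow\Ch_G(Z)\big).$$
Here $\Ch_G$ denotes equivariant Chow groups \cite{EG}, the action on $\Pi$ is trivial, and the map is the push-forward. We omit $G$ when it is trivial.

Push-forward along $\Pi$ commutes with the usual operations on Chow groups. So $A_G$ inherits pull-backs, proper push-forwards, the action of correspondences, and the right exact localization sequence. It also inherits homotopy invariance, the Grassmann bundle formula, and the usual isomorphisms for a change of group. For $Z$ smooth, $A_G(Z)$ is a ring graded by codimension.

We have $A(\Spec F)=\Fp$, since every closed point of $\Pi$ has degree divisible by $p$. If $Z$ is negligible, then $A(Z)=0$. Indeed, every subvariety of $Z$ has a rational map to $\Pi$, and its class is the push-forward of the class of the graph.

\begin{lem}\label{lem:BB}
Let $e$ be an invariant vector. If $e\notin\cD$, then $Y_{e,N}$ is negligible. If $e=\sum r_On_O\mathbf 1_O\in\cD$, then
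$$M(Y_{e,N})\simeq\Big(\prod_O\binom{m_ON}{r_O}_{t^{\delta_O}}\Big)\cdot\Fp\ \oplus\ M',$$
where the binomials are Gaussian and $M'$ is a sum of twists of motives of negligible varieties.
\end{lem}

\begin{proof}
The first assertion follows from the definition. For the second, write $S^N$ as a sum of simple modules $\Sigma_j$, and let $\mathbb G_m$ act on them with distinct weights. By the motivic Bia\l ynicki-Birula decomposition \cite[Section 3]{Bro}, $M(Y_{e,N})$ is the sum of the motives of the fixed components, each twisted by the rank of the positive part of its normal bundle.

A fixed point is a direct sum of quotients of the $\Sigma_j$. If one of these quotients is nonzero and proper, the component is negligible. The other components are rational points, obtained by choosing $r_O$ of the $m_ON$ summands of each type $O$. The tangent space at such a point is the space of $S$-linear maps from the kernel to the quotient. Each pair of summands of type $O$, one chosen and one not, contributes a subspace of dimension $\delta_O$, on which the weight is the difference of their weights. Counting inversions gives the Gaussian binomials.
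\end{proof}

We will need the Atiyah--Bott lemma for a central torus which need not be a direct factor.

\begin{lem}\label{lem:AB}
Let $L$ act on a smooth connected variety $Z$, and let $T\subset L$ be a central split torus acting trivially on $Z$. Let $\mathcal N$ be an $L$-equivariant vector bundle whose $T$-weights are nonzero modulo $p$. Then multiplication by the top Chern class of $\mathcal N$ is injective on $A_L(Z)$.
\end{lem}

\begin{proof}
The multiplication $T\times L\to L$ induces a ring homomorphism
$$A_L(Z)\longrightarrow A_{T\times L}(Z)=A_L(Z)[x_1,\dots,x_s],\qquad s=\dim T.$$
It is injective, since restriction to $L$ is a left inverse. Write $\mathcal N=\bigoplus\mathcal N_\chi$ for the weight decomposition. The image of the top Chern class is a polynomial in the $x_k$ whose homogeneous part of highest degree is $\prod\chi^{\operatorname{rk}\mathcal N_\chi}$. This is a nonzero element of $\Fp[x_1,\dots,x_s]$, so the image is not a zero divisor.
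\end{proof}

\section{Harder--Narasimhan strata}

For $e\in\cD$, choose an $S$-module $M_e$ of dimension vector $e$. The group $G_e=\Aut_S(M_e)$ acts on the affine space $R_e=\Hom_S(V\otimes_SM_e,M_e)$ of $\Lambda$-module structures. It preserves the open subset $R_e^{\sst}$ of semistable structures.

The surjections $S^N\to M_e$ form a $G_e$-torsor over $Y_{e,N}$, so the varieties $Y_{e,N}$ approximate the classifying space of $G_e$. Since $G_e$ is the unit group of a finite-dimensional algebra, its torsors over fields are trivial. The Borel construction on a negligible $G_e$-scheme is therefore negligible.

A \emph{type} for $e$ is a sequence $e^\bullet=(e^1,\dots,e^s)$ of nonzero vectors of $\mathbb N^I$ with sum $e$ and strictly decreasing slopes. It is \emph{rational} if all its terms lie in $\cD$. For any sequence of vectors we put
$$c(e^\bullet)=-\sum_{k<l}\langle e^k,e^l\rangle.$$
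Define Laurent series $h_e(t)$, for nonzero $e\in\cD$, by the recursion
\begin{equation}\label{eq:rec}
g_e=\sum_{e^\bullet\text{ rational type for }e}t^{c(e^\bullet)}\,h_{e^1}\cdots h_{e^s}.
\end{equation}

\begin{prop}\label{prop:HN}
The Poincar\'e series of $A_{G_e}(R_e^{\sst})$ is $h_e$.
\end{prop}

\begin{proof}
We first describe the stratification, following \cite[Section 3]{Rei} and keeping track of fields of definition. The polygon of a type has vertices $(|e^1+\dots+e^k|,\theta(e^1+\dots+e^k))$. By its area we mean the integral of the concave function of which it is the graph.

Over an algebraically closed field, a module $M$ has a unique Harder--Narasimhan filtration $(M^k)$, with semistable quotients of decreasing slopes. The point attached to any submodule lies on or below the polygon of this filtration. If that point is a vertex, the submodule is the corresponding $M^k$. Moreover $\Hom_\Lambda(M^k,M/M^k)=0$.

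Over $F_s$, let $\widetilde R_{e^\bullet}$ be the scheme of module structures equipped with a filtration of type $e^\bullet$. It is a vector bundle over a flag variety, it is proper over $R_e$, and it has dimension $\dim R_e-c(e^\bullet)$. Let $R_{\le a}$ be the set of modules whose Harder--Narasimhan polygon has area at most $a$. It is the complement of the images of the $\widetilde R_{e^\bullet}$ of larger area. So it is open, and it is defined over $F$.

If $e^\bullet$ has area $a$, the nonempty fibres of $\widetilde R_{e^\bullet}$ over $R_{\le a}$ are single points, by the facts just recalled. These points are reduced, because their tangent spaces embed in $\bigoplus_k\Hom_\Lambda(M^k,M/M^k)=0$. Hence $\widetilde R_{e^\bullet}\to R_e$ is a closed immersion over $R_{\le a}$. Its image $R_{e^\bullet}$ is the stratum of modules with Harder--Narasimhan type $e^\bullet$, and it is smooth of codimension $c(e^\bullet)$.

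It follows that the filtration of a module over a field $E$ is defined over a separable closure of $E$. By uniqueness it descends to $E$. If $E$ is inert, its type is therefore rational. So the strata of area $a$ and non-rational type form a negligible $F$-scheme.

Now let $e^\bullet$ be rational. Identify $M_e$ with $\bigoplus M_{e^k}$. Let $P\subset G_e$ be the stabilizer of the resulting flag, and let $L=\prod G_{e^k}$ be its Levi subgroup. Then $R_{e^\bullet}=G_e\times^PR'$, where $R'$ is a vector bundle over $\prod R_{e^k}^{\sst}$. Restriction gives an isomorphism
\begin{equation}\label{eq:levi}
A_{G_e}(R_{e^\bullet})\simeq A_L\Big(\prod_kR_{e^k}^{\sst}\Big).
\end{equation}
Along $\prod R_{e^k}^{\sst}$, the normal bundle of the stratum is a quotient of the trivial bundle with fibre $\bigoplus_{k<l}\Hom_S(V\otimes_SM_{e^k},M_{e^l})$. The central torus $\mathbb G_m^s$ of $L$ acts trivially on the base, and acts on this bundle with weights $x_l-x_k$. By Lemma \ref{lem:AB}, multiplication by the top Chern class of the normal bundle is injective.

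The strata of area $a$ are disjoint and closed in $R_{\le a}$. The localization sequence and the self-intersection formula thus give exact sequences
\begin{equation}\label{eq:ses}
0\to\bigoplus_{e^\bullet}A_{G_e}^{\,i-c(e^\bullet)}(R_{e^\bullet})\to A^i_{G_e}(R_{\le a})\to A^i_{G_e}(R_{<a})\to0,
\end{equation}
where the sum runs over the rational types of area $a$.

It remains to separate the factors in \eqref{eq:levi}. Let $(H,Z)$ be a finite, possibly empty, product of pairs $(G_f,R_f^{\sst})$, and write $\pi(H,Z)$ for the Poincar\'e series of $A_H(Z)$. Its coefficients are finite by Lemma \ref{lem:BB}, since $A_H(Z)$ is a quotient of $A_H(\Spec F)$. We prove by induction on $|e|$, for all such pairs at once, that
$$\pi(G_e\times H,R_e^{\sst}\times Z)=h_e\,\pi(H,Z).$$

The proofs of \eqref{eq:levi} and \eqref{eq:ses} are unchanged if all varieties are multiplied by $Z$ and all groups by $H$. Homotopy invariance and Lemma \ref{lem:BB}, with $N\to\infty$, give
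$$\pi(G_e\times H,R_e\times Z)=g_e\,\pi(H,Z).$$
By \eqref{eq:ses}, this series is the sum of the contributions of the rational strata. A type with $s\ge2$ terms contributes $t^{c(e^\bullet)}h_{e^1}\cdots h_{e^s}\pi(H,Z)$, by \eqref{eq:levi} and $s$ applications of the induction hypothesis. The type $(e)$ contributes the series we are computing. Comparison with \eqref{eq:rec} completes the induction.
\end{proof}

\section{Tate traces and motives of quiver moduli}

We now assume only that $\Lambda$ is $p$-inner, and we keep Convention \ref{conv}.

\begin{defi}
The \emph{$p$-profile} of $\Lambda$ over an extension $K/F$ consists of the orbits $O$ of the absolute Galois group of $K$ on $I$, together with the $p$-primary parts $n_O$ of the Schur indices of the corresponding factors of $S\otimes K$.
\end{defi}

The profile defines integers $\delta_O=|O|n_O^2$, a monoid $\cD_K$ generated by the vectors $n_O\mathbf 1_O$, and series $g_e$ for $e\in\cD_K$ by \eqref{eq:g}. We put
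\begin{equation}\label{eq:P}
P_K(X;t)=(1-t)\sum_{(e^1,\dots,e^s)}(-1)^{s-1}\,t^{-\sum_{k<l}\langle e^k,e^l\rangle}\,g_{e^1}(t)\cdots g_{e^s}(t).
\end{equation}
The sum runs over the sequences of nonzero elements of $\cD_K$ with sum $d$ such that $\mu(e^1+\dots+e^k)>\mu(d)$ for all $k<s$. It is empty if $d\notin\cD_K$.

\begin{thm}\label{thm:trace}
Let $X$ be the moduli space of a $p$-inner twisted path algebra. For every extension $K/F$,
$$\tau(M(X_K))=P_K(X;t).$$
\end{thm}

\begin{proof}
We may assume $K=F$. Choose a finite Galois extension splitting $S$, and pass to the fixed field of a Sylow $p$-subgroup. This does not change the trace, by Proposition \ref{prop:trace}. It does not change the profile either: the Sylow subgroup has the same image in the permutations of $I$, and extensions of degree prime to $p$ preserve the $p$-parts of indices. We are thus in the setting of Sections 6 and 7.

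By Theorem \ref{thm:summand}, Lemma \ref{lem:BB} and the Krull--Schmidt theorem,
\begin{equation}\label{eq:dec}
M(X)\simeq M_0\oplus M_1,
\end{equation}
where $M_0$ is a sum of Tate motives and $M_1$ is a summand of a sum of twists of motives of negligible varieties. The functor $A$ vanishes on $M_1$ and sends $\Fp(i)$ to a line in degree $i$. Hence $M_1$ has no Tate summand, and $\tau(M(X))$ is the Poincar\'e polynomial of $A(X)$.

If $d\notin\cD$, the existence of $\cU$ shows that $X$ is negligible, and both sides vanish. Suppose $d\in\cD$. The Borel construction on $R_d^{\sst}$ over $Y_{d,N}$ is the variety $\Omega_N$ of Proposition \ref{prop:frame}. For $N$ large, the projective bundle formula gives
$$A^i_{G_d}(R_d^{\sst})=A^i(\Omega_N)\simeq\bigoplus_{j\le i}A^j(X).$$
By Proposition \ref{prop:HN} we get $\tau(M(X))=(1-t)h_d$.

Finally we invert the recursion, as in \cite[Section 5]{Rei}. Substitute \eqref{eq:rec} for each factor $g_{e^k}$ in the sum of \eqref{eq:P}. The result is a combination of the terms $t^{c(f^\bullet)}h_{f^1}\cdots h_{f^m}$, indexed by the sequences $f^\bullet$ of nonzero elements of $\cD$ with sum $d$. For such a sequence put
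\begin{gather*}
y_k=\theta(f^1+\dots+f^k)-\mu(d)\,|f^1+\dots+f^k|,\\
J_0=\{k<m:\mu(f^k)\le\mu(f^{k+1})\},\qquad J_1=\{k<m:y_k>0\}.
\end{gather*}
The coefficient of its term is $\sum_{J_0\subset J\subset J_1}(-1)^{|J|}$, where $J$ records the places at which $f^\bullet$ is cut into blocks. This coefficient vanishes unless $J_0=J_1$.

If $J_1$ is nonempty, the last index at which $y_k$ is maximal lies in $J_1$ and not in $J_0$. If $J_0$ is empty and $m>1$, then $y_1>0$, so $J_1$ is nonempty. Thus only $m=1$ contributes, and the sum equals $h_d$.
\end{proof}

Combining this with Proposition \ref{prop:trace} gives the classification. The two spaces below may come from different quivers.

\begin{thm}\label{thm:class}
Let $X$ and $X'$ be moduli spaces of $p$-inner twisted path algebras over $F$. Their motives modulo $p$ are isomorphic if and only if $P_K(X;t)=P_K(X';t)$ for every extension $K/F$.
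\end{thm}

\begin{cor}
Fix a quiver with an action of $\Gamma$ through a $p$-group, together with $d$ and $\theta$. The motive of $X$ modulo $p$ depends only on the $p$-profiles of $\Lambda$ over the extensions of $F$.
\end{cor}

\section{Kronecker moduli, real forms}

\subsection{Kronecker moduli}

Let $C$ be a central simple algebra of degree $m$. Take $S=F\times C$ and $V=C$, viewed as a $C$-$F$-bimodule. The quiver has two vertices and $m$ arrows from the first to the second. Take $\theta(e_1,e_2)=e_1$, and let $d=(d_1,d_2)$ be a pair of coprime positive integers. The moduli space $X_C$ is a twisted form of the Kronecker moduli space $N(m;d_1,d_2)$.

Let $D$ be the division algebra representing the $p$-primary part of $[C]$, and let $p^n$ be its degree. We can meet Convention \ref{conv} in such a way that the $p$-primary Brauer classes at the two vertices are $0$ and $\pm[D]$. To see this, apply Lemma \ref{lem:univ} and choose a vertex $i$ with $d_i$ prime to $p$. The index of the algebra at this vertex divides $d_i$ over $F(X_C)$. Its $p$-primary part $D'$ is therefore split by $F(X_C)$. As $X_C$ is smooth, $D'^{\,\mathrm{op}}\otimes\mathcal O\simeq\End(\mathcal V)$ for a vector bundle $\mathcal V$. We replace $\Lambda$ by $\Lambda\otimes D'^{\,\mathrm{op}}$ and $\cU$ by $\cU\otimes\mathcal V$.

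It follows that $P_K(X_C;t)$ depends only on the index $p^j$ of $D_K$. We denote it by $P_j$. It is given by \eqref{eq:P}, with $n_O=1$ at the vertex $i$ and $n_O=p^j$ at the other vertex. In particular, $P_0$ is the Poincar\'e polynomial of the Chow ring of $N(m;d_1,d_2)$.

For $0\le k\le n$, let $\SB_k$ be the variety of ideals of $D$ of reduced dimension $p^k$.

\begin{thm}\label{thm:kron}
The triangular system
$$P_j=\sum_{k=j}^nc_k\binom{p^{n-j}}{p^{k-j}}_{t^{p^{2j}}},\qquad0\le j\le n,$$
has a unique solution, and this solution lies in $\mathbb Z[t]$. Write $c_k=c_k^+-c_k^-$, where $c_k^{\pm}$ have nonnegative coefficients. Then, modulo $p$,
$$M(X_C)\oplus\bigoplus_kc_k^-\cdot M(\SB_k)\ \simeq\ \bigoplus_kc_k^+\cdot M(\SB_k).$$
\end{thm}

\begin{proof}
A projective homogeneous variety under $\Aut_S(S^N)$ is $p$-isotropic over $K$ exactly when the index of $D_K$ divides a certain $p^k$. Its upper motive is then the upper motive $U_k$ of $\SB_k$. So $M(X_C)$ is a sum of twists of $U_0,\dots,U_n$, and the same holds for each $M(\SB_k)$.

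Every index $p^j$ with $j\le n$ occurs over some extension $K$. By Lemma \ref{lem:BB}, applied after an extension of degree prime to $p$, the trace of $\SB_k$ over such a field is the Gaussian binomial of the statement if $k\ge j$, and is zero otherwise. Hence no twist of $U_l$ with $l>k$ occurs in $M(\SB_k)$.

By Karpenko's incompressibility theorem \cite[Section 4]{Kup}, over a splitting field $U_k$ contains the Tate motives of both lowest and highest degree of $\SB_k$. So $U_k$ occurs once in $M(\SB_k)$, and none of its other twists occurs. The classes of the $M(\SB_k)$ thus form a basis of the free $\mathbb Z[t]$-module generated by the $U_k$.

Expand the class of $M(X_C)$ in this basis. Taking traces shows that the coefficients solve the system, and the Krull--Schmidt theorem gives the isomorphism.
\end{proof}

\begin{crit}
Suppose that $N(m;d_1,d_2)$ has positive dimension, and let $C$ and $C'$ be central simple algebras of degree $m$. The motives of $X_C$ and $X_{C'}$ modulo $p$ are isomorphic if and only if the $p$-primary parts of $[C]$ and $[C']$ generate the same subgroup of the Brauer group.
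\end{crit}

\begin{proof}
If the subgroups agree, the $p$-parts of the indices agree over every extension, and Theorem \ref{thm:class} applies.

For the converse, we first show that $P_j$ has no linear term when $j>0$. We may assume $P_j\ne0$. Its constant term is then $1$, because it is the Poincar\'e polynomial of the ring $A(X_C)$ over a suitable extension. The coefficient of $t$ in $h_d=P_j/(1-t)$ is at most that of $g_d$, which is $1$. This proves the claim. On the other hand, $P_0$ has a nonzero linear term, since the Picard group has positive rank.

Now suppose that the motives are isomorphic. Over the function field of $\SB(C)$, the trace of $X_{C'}$ is $P_0$. So the $p$-primary part of $[C']$ is split by this field, and it is a multiple of $[C]$ by Amitsur's theorem \cite{Ami}. We conclude by symmetry.
\end{proof}

\begin{ex}\label{ex}
If $d=(b,p^j)$ with $1\le j\le n$, then
$$P_j=\frac{1-t}{1-t^{p^{2j}}}\binom{mp^j}{b}_t.$$
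To see this, work in the setting of Section 7, over a field where $D$ has index $p^j$. The space $R_d$ consists of the linear maps from a space of dimension $b$ to a space of dimension $mp^j$. Over an inert field, submodules have dimension vector $(b',0)$ or $(b',p^j)$, so semistability amounts to injectivity. The Grassmann bundle formula then gives $h_d=\binom{mp^j}{b}_t/(1-t^{p^{2j}})$.

The sixfold $N(3;2,3)$ has Chow groups of ranks $1,1,3,3,3,1,1$. For a division algebra $C$ of degree $3$ we find $P_1=1+t^2+t^4+t^6$. Modulo $3$ this gives
$$M(X_C)\simeq(1+t^2+t^4+t^6)\cdot\mathbb F_3\ \oplus\ (t+t^2+t^3)\cdot M(\SB(C)).$$

The variety $N(4;3,2)$ compactifies the space of twisted cubics. Its Chow groups have ranks $1,1,3,4,7,8,10,8,7,4,3,1,1$ \cite{EPS}. Let $C=M_2(D)$ with $D$ a quaternion division algebra. Then
$$P_1=1+t^2+t^3+2t^4+t^5+2t^6+t^7+2t^8+t^9+t^{10}+t^{12}.$$
Modulo $2$ we get $M(X_C)\simeq P_1\cdot\mathbb F_2\oplus c_0\cdot M(\SB(D))$, where
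$$c_0=t+t^2+2t^3+3t^4+4t^5+4t^6+3t^7+2t^8+t^9+t^{10}.$$
\end{ex}

\subsection{Real forms}

Every finite-dimensional hereditary algebra over $\mathbb R$ is a $2$-inner twisted path algebra. The factors of $S$ are matrix algebras over $\mathbb R$, $\mathbb C$ or $\mathbb H$, with $\delta_O=1$, $2$ or $4$ respectively. Under Convention \ref{conv}, $X(\mathbb R)$ is the compact manifold of stable $\Lambda$-modules of dimension vector $d$. As noted after Lemma \ref{lem:univ}, the convention holds automatically as soon as such modules exist.

\begin{thm}\label{thm:real}
For every twisted quiver moduli space $X$ over $\mathbb R$,
$$\sum_i\dim H^i(X(\mathbb R),\mathbb F_2)\,t^i=P_{\mathbb R}(X;t),$$
where the right side is \eqref{eq:P} with $p=2$.
\end{thm}

\begin{proof}
The Borel--Haefliger cycle map $\Ch^i(Z)\to H^i(Z(\mathbb R),\mathbb F_2)$ commutes with pull-backs, push-forwards and products \cite{BH}. So $Z\mapsto H^*(Z(\mathbb R),\mathbb F_2)$ extends to an additive functor on motives modulo $2$, which sends $\mathbb F_2(i)$ to a line in degree $i$. A negligible variety has no real point, so this functor kills the summand $M_1$ of \eqref{eq:dec}. The Poincar\'e polynomial of $X(\mathbb R)$ is therefore $\tau(M(X))$, and Theorem \ref{thm:trace} applies.
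\end{proof}

For instance, take $C=M_2(\mathbb H)$ in Example \ref{ex}. The real points of this form of $N(4;3,2)$ make up a closed manifold of dimension $12$, with mod $2$ Betti numbers $1,0,1,1,2,1,2,1,2,1,1,0,1$.

\end{document}
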